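\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Example}[Thm]{Example}
\newtheorem{Rmk}[Thm]{Remark}

\def\bbz{\mathbb{Z}}
\def\bbc{\mathbb{C}}
\def\frakG{\mathfrak{G}}
\def\calC{\mathcal{C}}
\def\R{(\mathrm{R})}
\DeclareMathOperator{\spr}{sp}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title[The Reidemeister numbers of hyperbolic endomorphisms]
{The Reidemeister numbers of hyperbolic endomorphisms and a characterization of infra-nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group is virtually nilpotent if it has an injective hyperbolic endomorphism whose Reidemeister zeta function is defined. Hyperbolicity is the flaring condition of Gromov and Bestvina--Feighn, taken in an arbitrary proper left-invariant metric. Nothing else is assumed about the group. One finite Reidemeister number of a sufficiently high iterate is enough, because this number bounds the doubling constant of the group. Gromov's theorem on expanding endomorphisms is a special case. We deduce that the Reidemeister zeta function of a hyperbolic endomorphism of any finitely generated group is rational as soon as it exists. We also show that a closed aspherical manifold is homeomorphic to an infra-nilmanifold with an Anosov diffeomorphism if and only if its fundamental group has a hyperbolic automorphism all of whose iterates have finite Reidemeister number.
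\end{abstract}
\maketitle

\tableofcontents

\setcounter{section}{-1}

\section{Introduction}

Let $f:X\to X$ be a continuous map of a compact connected polyhedron, and let $\Pi$ be the group of covering transformations of the universal cover of $X$. A lift $\tilde f$ of $f$ determines an endomorphism $\phi$ of $\Pi$ by the rule $\tilde f\circ\alpha=\phi(\alpha)\circ\tilde f$. The lifts of $f^n$ are the maps $\alpha\circ\tilde f^n$ with $\alpha\in\Pi$. The lifts given by $\alpha$ and $\beta$ are conjugate under $\Pi$ precisely when
$$
\beta=x\,\alpha\,\phi^n(x)^{-1}\quad\text{for some }x\in\Pi.
$$
This relation makes sense for every endomorphism of every group. Its classes are the \emph{$\phi^n$-conjugacy classes}, and their number is the \emph{Reidemeister number} $R(\phi^n)=R(f^n)$. Each class labels a fixed point class of $f^n$, possibly empty. Only finitely many of these are nonempty, and the \emph{Nielsen number} $N(f^n)$ counts those of nonzero index \cite{Jiang}. The Reidemeister and the Nielsen zeta functions are
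$$
R_\phi(z)=R_f(z)=\exp\left(\sum_{n=1}^\infty\frac{R(\phi^n)}{n}z^n\right),\quad
N_f(z)=\exp\left(\sum_{n=1}^\infty\frac{N(f^n)}{n}z^n\right).
$$
The first one is defined only if all $R(\phi^n)$ are finite, and then $\phi$ is called \emph{tame}.

There are two basic problems: which groups have a tame injective endomorphism, and when is $R_\phi(z)$ rational? See \cite{FL,Dere2}.

Fel'shtyn and Lee \cite[Theorem~8.2]{FL} proved that an infra-solvmanifold of type $\R$ with a tame homeomorphism is an infra-nilmanifold. Der\'e \cite[Theorem~3.12]{Dere1} showed that a virtually polycyclic group with a tame injective endomorphism is virtually nilpotent. Der\'e and Pengitore \cite[Theorem~7.11]{DP} extended this to finitely generated, residually finite, virtually solvable groups of finite abelian ranks. Rationality was established for infra-nilmanifolds in \cite{DD,FL}, and recently for all virtually polycyclic groups by Tertooy \cite{Tertooy}. These results rest on the structure of solvable groups. For general groups, Fel'shtyn and Hill \cite{FH} conjectured that $R(\phi)=\infty$ when $\phi$ is injective and the group has exponential growth. This holds for automorphisms of non-elementary word hyperbolic groups \cite{LL,Fel}, but it fails in general \cite{GW}. Even tameness does not force virtual nilpotency: Osin \cite{Osin} constructed infinite finitely generated groups with two conjugacy classes, and on these the identity is tame.

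In this paper we put a condition on the dynamics instead of the group. We call $\phi$ \emph{hyperbolic} if, along every orbit segment of a fixed length, a long middle term is shorter by a definite factor than some other term (Definition~\ref{hyp}). Expanding endomorphisms, Anosov automorphisms of infra-nilmanifolds and atoroidal automorphisms of free groups all satisfy this condition. Our main result, Theorem~\ref{main}, solves both problems for hyperbolic endomorphisms:
\begin{quote}
\emph{Let $\phi$ be an injective hyperbolic endomorphism of a finitely generated group $\Pi$. Either $\Pi$ is virtually nilpotent, $\phi$ is tame and $R_\phi(z)$ is rational, or $\Pi$ is not virtually nilpotent and $R(\phi^n)=\infty$ for all sufficiently large $n$.}
\end{quote}
So the conjecture of Fel'shtyn and Hill is true for all high iterates of a hyperbolic endomorphism, even with superpolynomial growth in place of exponential growth.

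The model for this result is the classification of expanding maps. Franks \cite{Franks} deduced polynomial growth of the fundamental group from the finiteness of the degree, and Gromov \cite{Gromov} proved that polynomial growth implies virtual nilpotency. An automorphism has degree one, so this counting says nothing about it. For Anosov diffeomorphisms and Smale spaces, polynomial growth has been obtained from pinching or from a quantitative global product structure \cite{BM,Hammerlindl,Nekrashevych}. Our observation is that a Reidemeister number can take the place of the degree. If $B(r)$ is the ball of radius $r$ in $\Pi$, then
$$
|B(r)|\le R(\phi^n)\,|B(r/2)|
$$
for all large $n$ and $r$. The proof of this inequality is elementary and uses no invariant foliations. To pass from it to the structure of $\Pi$ we use Gromov's theorem. Rationality then follows from the known virtually nilpotent case.

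The paper is organized as follows. Section~\ref{sec:hyp} contains the definition, examples and first properties of hyperbolic endomorphisms. In Section~\ref{sec:conj} we estimate the elements which realize a twisted conjugacy. In Section~\ref{sec:growth} we compare the Reidemeister numbers with the growth of the group, and we show that twisted conjugacy classes have density zero unless the group is virtually nilpotent. The main theorem is proved in Section~\ref{sec:zeta}. In Section~\ref{sec:top} we apply it to aspherical polyhedra and manifolds. There we also explain what it does and does not say about the classification of Anosov diffeomorphisms.

\section{Hyperbolic endomorphisms}\label{sec:hyp}

A \emph{length function} on a group $\Pi$ is a function $\ell:\Pi\to[0,\infty)$ such that
$$
\ell(1)=0,\quad \ell(x^{-1})=\ell(x),\quad \ell(xy)\le\ell(x)+\ell(y),
$$
and such that all balls $B(r)=\{x\in\Pi\mid\ell(x)\le r\}$ are finite. The word length of a finite generating set is an example. We write $\tau_\alpha$ for conjugation by $\alpha$.

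\begin{Def}\label{hyp}
An endomorphism $\phi$ of $\Pi$ is \emph{hyperbolic with respect to $\ell$} if there are constants $L\ge1$, $\lambda>1$, $c\ge0$ and an integer $N\ge1$ such that for all $x\in\Pi$
\begin{align}
\ell(\phi(x))+1&\le L\,(\ell(x)+1),\tag{H1}\label{H1}\\
\lambda\,\ell(\phi^N(x))&\le\max_{0\le j\le2N}\ell(\phi^j(x))+c.\tag{H2}\label{H2}
\end{align}
It is \emph{hyperbolic} if it is hyperbolic with respect to some length function.
\end{Def}

Condition \eqref{H1} is automatic for a word length. The group itself is not assumed to be hyperbolic in any sense.

\begin{Example}
An automorphism $\phi$ of a finitely generated group is hyperbolic in the sense of Gromov and of Bestvina and Feighn \cite{BF} if
$$
\lambda\,\ell(x)\le\max\{\ell(\phi^N(x)),\ell(\phi^{-N}(x))\}
$$
for a word length $\ell$ and all $x$. This implies \eqref{H2}, even when finitely many exceptions $x$ are allowed. By \cite{Brinkmann}, it holds for every automorphism of a free group of finite rank which has no nontrivial periodic conjugacy class. The examples coming from infra-nilmanifolds are treated in Proposition~\ref{nil}.
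\end{Example}

\begin{Example}\label{expanding}
Let $\phi$ be \emph{expanding}, that is, $\ell(\phi^N(x))\ge\lambda\,\ell(x)$ for a word length $\ell$ and all $x$. Then $\phi$ is injective and hyperbolic. Assume that $\phi(\Pi)$ has finite index, and let $n$ be a multiple of $N$. Every $\alpha\in\Pi$ can be written as $t\phi^n(x)$ with $t$ in a fixed finite set. Then $\alpha$ is $\phi^n$-conjugate to $xt$, and
$$
\ell(xt)\le\lambda^{-1}(\ell(\alpha)+\ell(t))+\ell(t).
$$
Hence the shortest elements of the $\phi^n$-conjugacy classes have bounded length, and $R(\phi^n)<\infty$. Thus Theorem~\ref{main} contains the theorem of Franks and Gromov that $\Pi$ is virtually nilpotent in this situation.
\end{Example}

\begin{Example}
Other length functions give further examples. Let $E$ be a nontrivial finite group, and let $A\in\mathrm{GL}(d,\bbz)$ have no eigenvalue of modulus $1$. An element of the wreath product $E\wr\bbz^d$ is a pair $(u,v)$, where $u:\bbz^d\to E$ has finite support and $v\in\bbz^d$. Put
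$$
\ell(u,v)=\diam\left(\supp u\cup\{0,v\}\right),\quad \phi(u,v)=(u\circ A^{-1},Av).
$$
Then $\ell$ is a length function and \eqref{H1} is clear. For large $N$ we have $2\|A^Nw\|\le\max\{\|w\|,\|A^{2N}w\|\}$ for all vectors $w$, and this gives \eqref{H2}.
\end{Example}

From here until the end of Section~\ref{sec:growth}, $\phi$ is hyperbolic with respect to $\ell$, with constants $L,\lambda,c,N$. We put
$$
c_1=\frac{c}{\lambda-1}.
$$
The next lemma is the usual way of iterating a flaring inequality, compare \cite{BF}.

\begin{Lemma}\label{decay}
Let $x\in\Pi$, and let $j,k,n$ be nonnegative integers with $kN\le j\le n-kN$. Then
$$
\ell(\phi^j(x))\le\lambda^{-k}\max_{0\le i\le n}\ell(\phi^i(x))+c_1.
$$
\end{Lemma}

\begin{proof}
Let $M_k$ be the maximum of $\ell(\phi^i(x))$ over $kN\le i\le n-kN$. If $(k+1)N\le i\le n-(k+1)N$, then \eqref{H2} applied to $\phi^{i-N}(x)$ gives $\lambda\,\ell(\phi^i(x))\le M_k+c$. Thus $M_{k+1}-c_1\le\lambda^{-1}(M_k-c_1)$, and by induction $M_k\le\lambda^{-k}M_0+c_1$.
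\end{proof}

\begin{Lemma}\label{closure}
The restriction of $\phi$ to an invariant subgroup is hyperbolic. For all $\alpha\in\Pi$ and $n\ge1$, the endomorphism $\tau_\alpha\phi^n$ is hyperbolic.
\end{Lemma}

\begin{proof}
For the first assertion we restrict $\ell$ to the subgroup. Condition \eqref{H1} for $\tau_\alpha\phi^n$ is clear. Put $\psi=\phi^n$, and choose $k$ with $\lambda^{-k}L^n\le1/2$. By Lemma~\ref{decay} and \eqref{H1},
\begin{align*}
\ell(\psi^{kN}(x))&\le\lambda^{-k}\max_{0\le i\le2nkN}\ell(\phi^i(x))+c_1\\
&\le\frac12\left(\max_{0\le j\le2kN}\ell(\psi^j(x))+1\right)+c_1.
\end{align*}
So $\psi$ satisfies \eqref{H2}. Finally, $(\tau_\alpha\psi)^j=\tau_{\alpha_j}\psi^j$, where $\alpha_j=\alpha\psi(\alpha)\cdots\psi^{j-1}(\alpha)$, and $\tau_{\alpha_j}$ changes lengths by at most $2\ell(\alpha_j)$. Hence passing from $\psi$ to $\tau_\alpha\psi$ affects only the additive constant in \eqref{H2}.
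\end{proof}

To include endomorphisms which are not injective, we set
$$
K=\bigcup_{m\ge1}\ker\phi^m,\qquad \bar\Pi=\Pi/K.
$$
Let $\pi:\Pi\to\bar\Pi$ be the projection. The induced endomorphism $\bar\phi$ of $\bar\Pi$ is injective. We recall a well-known fact.

\begin{Lemma}\label{kernel}
For all $n\ge1$ we have $R(\phi^n)=R(\bar\phi^n)$.
\end{Lemma}

\begin{proof}
The projection induces a surjection between the sets of classes. Suppose that $\pi(\beta)=\pi(\alpha')$, where $\alpha'$ is $\phi^n$-conjugate to $\alpha$. Then $\phi^{kn}(\beta)=\phi^{kn}(\alpha')$ for some $k$. Every $y\in\Pi$ is $\phi^n$-conjugate to $\phi^n(y)=y^{-1}y\,\phi^n(y)$. Hence $\beta$ and $\alpha$ lie in the same class.
\end{proof}

\section{The length of a twisted conjugator}\label{sec:conj}

Suppose that $x$ realizes a $\phi^n$-conjugacy between two short elements. Then the orbit segment $x,\phi(x),\dots,\phi^n(x)$ nearly closes up. We show that this bounds the whole segment, with a constant which does not depend on $n$. Put
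$$
C=\frac{2(\lambda+1)L^{2N}+c}{\lambda-1}.
$$

\begin{Prop}\label{conj}
Let $n\ge2N$ and $r\ge0$. If $\alpha,\beta\in B(r)$ and $\beta=x\,\alpha\,\phi^n(x)^{-1}$, then
$$
\max_{0\le j\le n}\ell(\phi^j(x))\le C(r+1).
$$
\end{Prop}

\begin{proof}
Write $a_j=\ell(\phi^j(x))$, $a=\max_{0\le j\le n}a_j$ and $e=2L^{2N}(r+1)$. Since $\phi^n(x)=\beta^{-1}x\alpha$, we have
$$
\phi^{n+i}(x)=\phi^i(\beta)^{-1}\,\phi^i(x)\,\phi^i(\alpha).
$$
Hence by \eqref{H1}
\begin{equation}\label{closing}
|a_{n+i}-a_i|\le e\quad\text{for }0\le i\le2N.
\end{equation}
As $2N\le n$, it follows that $a_j\le a+e$ for $0\le j\le n+2N$.

Choose $j_0\le n$ with $a_{j_0}=a$. Put $j=j_0$ if $j_0\ge N$, and $j=n+j_0$ otherwise. In both cases $N\le j\le n+N$, and $a_j\ge a-e$ by \eqref{closing}. Now we apply \eqref{H2} to $\phi^{j-N}(x)$. All indices which occur lie between $0$ and $n+2N$, so
$$
\lambda(a-e)\le\lambda a_j\le a+e+c.
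$$
Therefore $(\lambda-1)a\le(\lambda+1)e+c$, which gives $a\le C(r+1)$.
\end{proof}

The element $x$ may be much longer than $\alpha$ and $\beta$. The gain appears in the middle of its orbit. Put
$$
\theta_n=C\lambda^{-\lfloor n/(2N)\rfloor}.
$$

\begin{Cor}\label{middle}
In the situation of Proposition~\ref{conj}, let $m=\lfloor n/2\rfloor$. Then
$$
\ell(\phi^m(x))\le\theta_n(r+1)+c_1.
$$
\end{Cor}

\begin{proof}
For $k=\lfloor n/(2N)\rfloor$ we have $kN\le m\le n-kN$. Apply Lemma~\ref{decay}.
\end{proof}

We denote by $n_0$ the least integer $n\ge2N$ with $\theta_n\le1/4$. It depends only on $L,\lambda,c$ and $N$. With $r_0=1+4c_1$ we have
\begin{equation}\label{half}
\theta_n(r+1)+c_1\le r/2\quad\text{for all $n\ge n_0$ and $r\ge r_0$.}
\end{equation}

\section{The Reidemeister numbers and the growth of the group}\label{sec:growth}

Let $b(r)=|\pi(B(r))|$. When $\phi$ is injective, this is the number of elements of $B(r)$.

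\begin{Thm}[Counting Inequality]\label{count}
Let $n\ge2N$ and $r\ge0$. Every $\phi^n$-conjugacy class $\calC$ satisfies
$$
|\pi(\calC\cap B(r))|\le b\left(\theta_n(r+1)+c_1\right).
$$
Consequently the number $R_r(\phi^n)$ of $\phi^n$-conjugacy classes which meet $B(r)$ satisfies
$$
b(r)\le R_r(\phi^n)\ b\left(\theta_n(r+1)+c_1\right).
$$
\end{Thm}

\begin{proof}
Put $\rho=\theta_n(r+1)+c_1$ and $m=\lfloor n/2\rfloor$. We may assume that $\calC\cap B(r)$ contains an element $\alpha$, which we fix. For each $\beta\in\calC\cap B(r)$ choose $x$ with $\beta=x\,\alpha\,\phi^n(x)^{-1}$, and put $v=\pi(\phi^m(x))$. By Corollary~\ref{middle}, $v\in\pi(B(\rho))$. Applying $\pi\circ\phi^m$ to the equation for $\beta$, we get
$$
\bar\phi^m(\pi(\beta))=v\ \bar\phi^m(\pi(\alpha))\ \bar\phi^n(v)^{-1}.
$$
Since $\bar\phi$ is injective, $v$ determines $\pi(\beta)$. So there are at most $b(\rho)$ possibilities for $\pi(\beta)$. The second inequality follows by summing over the classes.
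\end{proof}

We shall use Gromov's theorem and its one-scale version.

\begin{Thm}[{\cite{Gromov}, \cite[Corollary~11.2]{BGT}}]\label{Gromov}
Let $H$ be a group generated by a finite symmetric set $S$ which contains $1$.
\begin{enumerate}
\item If $|S^k|$ is bounded by a polynomial in $k$, then $H$ is virtually nilpotent.
\item For every $Q\ge1$ there is an integer $k(Q)$ with the following property. If a finite set $A\subset H$ contains $S^{k(Q)}$ and $|A^2|\le Q|A|$, then $H$ is virtually nilpotent.
\end{enumerate}
\end{Thm}

\begin{Thm}\label{doubling}
Assume that $R(\phi^n)<\infty$ for some $n\ge n_0$. Then
$$
b(r)\le R(\phi^n)\,b(r/2)\quad\text{for all }r\ge r_0.
$$
Every finitely generated subgroup of $\bar\Pi$ is virtually nilpotent, and its degree of growth is at most $\log_2R(\phi^n)$.
\end{Thm}

\begin{proof}
The inequality follows from Theorem~\ref{count} and \eqref{half}. By induction $b(2^kr_0)\le R(\phi^n)^k\,b(r_0)$. Hence $b(r)=O(r^d)$ with $d=\log_2R(\phi^n)$. A finite set $S\subset\bar\Pi$ lies in $\pi(B(t))$ for some $t$, and then $|S^k|\le b(kt)=O(k^d)$. Now apply Theorem~\ref{Gromov}(1).
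\end{proof}

In the other case the classes are not only infinite in number, but also uniformly sparse.

\begin{Thm}\label{density}
Assume that $\phi$ is injective, and that $\Pi$ is finitely generated and not virtually nilpotent. Then for every $n\ge n_0$
$$
\lim_{r\to\infty}\ \max_{\calC}\frac{|\calC\cap B(r)|}{|B(r)|}=0,
$$
where $\calC$ runs over the $\phi^n$-conjugacy classes. If $\ell$ is a word length and $\omega=\lim_r\frac1r\log|B(r)|$, then
$$
\liminf_{r\to\infty}\frac1r\log R_r(\phi^n)\ge(1-\theta_n)\,\omega.
$$
\end{Thm}

\begin{proof}
For $r\ge r_0$ the maximum is at most $|B(r/2)|/|B(r)|$, by Theorem~\ref{count} and \eqref{half}. Suppose that this ratio does not tend to $0$. Then there is $Q$ such that $A=B(r/2)$ satisfies $|A^2|\le|B(r)|\le Q|A|$ for arbitrarily large $r$. These balls exhaust $\Pi$. So $\Pi$ is virtually nilpotent by Theorem~\ref{Gromov}(2), a contradiction. The last assertion follows by taking logarithms in Theorem~\ref{count}.
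\end{proof}

The restriction to high iterates cannot be removed from Theorem~\ref{doubling}.

\begin{Example}\label{small n}
Let $\Pi$ be the additive group of the ring $\bbz[z,z^{-1},(z-1)^{-1}]$, and let $\phi$ be multiplication by $z$. With $\lambda=6/5$, put
$$
\ell(u)=\max\{|u(z)|\mid z\in\bbc,\ |z|=\lambda\text{ or }|z|=\lambda^{-1}\}.
$$
Then \eqref{H1} and \eqref{H2} hold with $L=\lambda$, $N=1$ and $c=0$.

We check that the balls are finite. The Laurent expansions of $u\in\Pi$ at $0$, $1$ and $\infty$ have integer coefficients. If $u$ has a pole of order $k$ at $0$ or at $\infty$, then $\ell(u)\ge\lambda^k$ by Cauchy's inequality. If $u$ has a pole of order $k$ at $1$, then $(z^3-1)^ku(z)$ is holomorphic on the annulus $\lambda^{-1}\le|z|\le\lambda$, and its value at $1$ is a nonzero multiple of $3^k$. By the maximum principle $3^k\le(\lambda^3+1)^k\ell(u)$, and here $\lambda^3+1<3$. So for each $r$ there is $k$ such that the functions $z^k(z-1)^ku(z)$, $u\in B(r)$, are integer polynomials of bounded degree, uniformly bounded on $|z|=\lambda$. There are only finitely many such polynomials.

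Thus $\phi$ is a hyperbolic automorphism, and $R(\phi)=|\Pi/(z-1)\Pi|=1$. But $\Pi$ contains free abelian groups of every finite rank, so the degrees of growth of its finitely generated subgroups are unbounded.
\end{Example}

\section{The existence and the rationality of the Reidemeister zeta function}\label{sec:zeta}

We first identify the hyperbolic endomorphisms of virtually nilpotent groups. Let $\Pi$ be finitely generated and virtually nilpotent. It has a normal torsion-free nilpotent subgroup of some finite index $e$. The subgroup $\Lambda$ generated by all $e$-th powers in $\Pi$ is then fully invariant, torsion-free, nilpotent and of finite index. It is a cocompact lattice in a connected, simply connected nilpotent Lie group $G$, whose Lie algebra we denote by $\frakG$. If $\phi$ is an injective endomorphism of $\Pi$, then $\phi|_\Lambda$ extends to an automorphism $F$ of $G$, with differential $F_*$. For these facts see \cite{Dekimpe}.

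\begin{Prop}\label{nil}
In this situation the following are equivalent:
\begin{enumerate}
\item $\phi$ is hyperbolic.
\item $F_*$ has no eigenvalue of modulus $1$.
\item $\phi$ is hyperbolic with respect to every word length.
\end{enumerate}
\end{Prop}

\begin{proof}
It is obvious that $(3)\Rightarrow(1)$.

Assume (1), and suppose that $F_*$ has an eigenvalue of modulus $1$. Then there is a nonzero invariant subspace $V\subset\frakG$ on which $F_*$ preserves a norm. The sets $\Sigma_t=\{\exp Y\mid Y\in V,\ \|Y\|=t\}$ are compact, satisfy $F(\Sigma_t)=\Sigma_t$, and leave every compact subset of $G$ as $t\to\infty$. Choose a compact set $W$ with $G=\Lambda W$. Let $\mu_t$ be the maximum of $\ell$ on the nonempty finite set $\Lambda\cap\Sigma_tW^{-1}$. Since balls are finite, $\mu_t\to\infty$. Let $\delta$ be the maximum of $\ell$ on the finite set $\Lambda\cap\bigcup_{j=0}^{2N}W\,F^j(W)^{-1}$.

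Choose $s\in\Sigma_t$ of the form $s=yw$ with $y\in\Lambda$, $w\in W$ and $\ell(y)=\mu_t$. For $0\le j\le2N$ write $F^{j-N}(s)=y_jw_j$ with $y_j\in\Lambda$ and $w_j\in W$, taking $y_N=y$. Then $\ell(y_j)\le\mu_t$ and
$$
\phi^j(y_0)=y_j\cdot w_jF^j(w_0)^{-1}.
$$
The second factor lies in $\Lambda$ and has length at most $\delta$. So \eqref{H2} applied to $y_0$ gives $\lambda(\mu_t-\delta)\le\mu_t+\delta+c$. This is false for large $t$, which proves (2).

Assume (2), and let $\ell$ be a word length on $\Pi$. Write $\frakG=\bigoplus_iV_i$, where $V_i$ is a complement of the $(i+1)$-st term of the lower central series in the $i$-th term. For $Y=\sum Y_i$ put $|Y|=\max_i\|Y_i\|^{1/i}$. This function is subadditive. By a theorem of Guivarc'h \cite{Guivarch}, there is $\kappa\ge1$ such that
\begin{equation}\label{box}
\kappa^{-1}|\log y|-\kappa\le\ell(y)\le\kappa\,|\log y|+\kappa\quad\text{for all }y\in\Lambda.
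\end{equation}
The map $F_*$ is block triangular. Its block diagonal part $T$ is invertible and has no eigenvalue of modulus $1$. Put $A=4\kappa^2$. For $N$ large enough, $A^i\|T^NY\|\le\max\{\|Y\|,\|T^{2N}Y\|\}$ for all $i$ and all $Y\in V_i$. Hence
$$
A\,|T^NY|\le\max\{|Y|,|T^{2N}Y|\}\quad\text{for all }Y\in\frakG.
$$
For fixed $j$, the $V_i$-component of $F_*^jY-T^jY$ is a linear function of $Y_1,\dots,Y_{i-1}$. So $|F_*^jY-T^jY|=o(|Y|)$ as $|Y|\to\infty$, and therefore
$$
A\,|F_*^NY|\le2\max\{|Y|,|F_*^{2N}Y|\}+O(1).
$$
Together with \eqref{box} this gives
$$
2\,\ell(\phi^N(y))\le\max\{\ell(y),\ell(\phi^{2N}(y))\}+O(1)\quad\text{for }y\in\Lambda.
$$
Every element of $\Pi$ is a product $yt$ with $y\in\Lambda$ and $t$ in a fixed finite set. So the same inequality holds on $\Pi$, with a larger additive constant. This proves (3).
\end{proof}

We recall two known results. The first is the case of trivial holonomy in the averaging formula. For torsion-free virtually nilpotent groups the second goes back to \cite{DD} and \cite[Theorem~3.6]{FL}.

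\begin{Thm}[{\cite[Theorem~1.1]{FL}, \cite{Tertooy}}]\label{known}
\leavevmode
\begin{enumerate}
\item Let $F$ be an endomorphism of a connected, simply connected nilpotent Lie group which maps a lattice $\Lambda$ into itself. If $\det(I-F_*)\ne0$, then $R(F|_\Lambda)=|\det(I-F_*)|$.
\item The Reidemeister zeta function of a tame endomorphism of a virtually polycyclic group is rational.
\end{enumerate}
\end{Thm}

Now we can prove our main result.

\begin{Thm}\label{main}
Let $\phi$ be a hyperbolic endomorphism of a finitely generated group $\Pi$, and let $n_0$ be the integer defined in Section~\ref{sec:conj}. Then the following are equivalent:
\begin{enumerate}
\item[$(\mathrm a)$] $R(\phi^n)<\infty$ for some $n\ge n_0$.
\item[$(\mathrm b)$] $R(\phi^n)<\infty$ for all $n\ge1$, that is, $R_\phi(z)$ is defined.
\item[$(\mathrm c)$] The group $\bar\Pi=\Pi/\bigcup_m\ker\phi^m$ is virtually nilpotent.
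\end{enumerate}
When these conditions hold, $R_\phi(z)$ is a rational function.
\end{Thm}

\begin{proof}
Clearly $(\mathrm b)\Rightarrow(\mathrm a)$, and $(\mathrm a)\Rightarrow(\mathrm c)$ by Theorem~\ref{doubling}.

Assume (c). Since $\Pi$ is finitely generated and $\bar\Pi$ is finitely presented, $K$ is the normal closure of a finite set. Hence $K=\ker\phi^m$ for some $m$. So $\phi^m$ identifies $\bar\Pi$ with the invariant subgroup $\phi^m(\Pi)$, and $\bar\phi$ with the restriction of $\phi$. By Lemmas~\ref{closure} and~\ref{kernel}, we may therefore assume that $\phi$ is injective and $\Pi$ is virtually nilpotent.

Take $\Lambda\subset\Pi$ as above, and let $n\ge1$ and $\alpha\in\Pi$. The injective endomorphism $\psi_\alpha=\tau_\alpha\phi^n$ is hyperbolic by Lemma~\ref{closure}. By Proposition~\ref{nil} and Theorem~\ref{known}(1), $R(\psi_\alpha|_\Lambda)<\infty$. For $x,y\in\Lambda$ we have
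$$
x\,(y\alpha)\,\phi^n(x)^{-1}=\left(x\,y\,\psi_\alpha(x)^{-1}\right)\alpha.
$$
So the coset $\Lambda\alpha$ meets at most $R(\psi_\alpha|_\Lambda)$ of the $\phi^n$-conjugacy classes. There are finitely many cosets, and (b) follows. The last assertion is now Theorem~\ref{known}(2).
\end{proof}

The theorem can also be read as a statement about arbitrary tame endomorphisms: outside the virtually nilpotent groups they must have neutral directions.

\begin{Cor}\label{neutral}
Let $\Pi$ be a finitely generated group with a word length $\ell$, and assume that $\Pi$ is not virtually nilpotent. Let $\phi$ be any injective endomorphism such that $R(\phi^n)<\infty$ for infinitely many $n$. Then for all $\epsilon>0$ and $N\ge1$ there are elements $x\in\Pi$, with $\ell(\phi^N(x))$ arbitrarily large, such that
$$
\ell(\phi^j(x))\le(1+\epsilon)\,\ell(\phi^N(x))\quad\text{for }0\le j\le2N.
$$
\end{Cor}

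\begin{proof}
By Theorem~\ref{main}, condition \eqref{H2} with $\lambda=1+\epsilon$ fails for every $c$.
\end{proof}

The Counting Inequality also bounds the radius of convergence.

\begin{Cor}
Assume that the conditions of Theorem~\ref{main} hold, and let $d$ be the degree of growth of $\bar\Pi$. Then the radius of convergence of $R_\phi(z)$ is at most $\lambda^{-d/(2N)}$.
\end{Cor}

\begin{proof}
For $n\ge n_0$ put $r_n=\theta_n^{-1}-1$. Theorem~\ref{count} gives $b(r_n)\le R(\phi^n)\,b(1+c_1)$. If a finite generating set $S$ of $\bar\Pi$ lies in $\pi(B(t))$, then $b(kt)\ge|S^k|$. Hence $\liminf_r\log b(r)/\log r\ge d$. Since $r_n^{1/n}\to\lambda^{1/(2N)}$, we get $\liminf_nR(\phi^n)^{1/n}\ge\lambda^{d/(2N)}$.
\end{proof}

\begin{Example}
This bound is attained. Let $\phi\in\mathrm{SL}(2,\bbz)$ have eigenvalues $\lambda>1$ and $\lambda^{-1}$, and let $\ell$ be the maximum norm in a basis of eigenvectors. Then \eqref{H2} holds with this $\lambda$ and $N=1$. Here $d=2$ and
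$$
R_\phi(z)=\frac{(1-z)^2}{(1-\lambda z)(1-\lambda^{-1}z)}.
$$
\end{Example}

\begin{Rmk}
Hyperbolicity cannot be omitted from Theorem~\ref{main}, as the identity of one of Osin's groups \cite{Osin} shows. We do not know whether $n_0$ can be replaced by $1$ in (a). The group in Example~\ref{small n} is not finitely generated, so it does not decide this question.
\end{Rmk}

\section{Aspherical polyhedra and infra-nilmanifolds}\label{sec:top}

Let $f$ be a continuous map on a compact connected polyhedron $X$, with induced endomorphism $\phi$ of $\Pi\cong\pi_1(X)$. We call $f$ \emph{$\pi_1$-hyperbolic} if $\phi$ is hyperbolic. By Lemma~\ref{closure} this does not depend on the lift $\tilde f$, so it is a property of the homotopy class of $f$.

\begin{Thm}
Let $f$ be a $\pi_1$-hyperbolic map on a compact connected polyhedron.
\begin{enumerate}
\item If $R(f^n)<\infty$ for infinitely many $n$, then $R_f(z)$ is defined and rational.
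\item Assume that $\phi$ is injective and that $\Pi$ is not virtually nilpotent. Then for every $n\ge n_0$, the proportion of those $\alpha\in B(r)$ for which $\alpha\circ\tilde f^n$ has a fixed point tends to $0$ as $r\to\infty$.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (1) follows from Theorem~\ref{main}. The map $f^n$ has only finitely many nonempty fixed point classes. So the elements $\alpha$ in (2) lie in finitely many $\phi^n$-conjugacy classes, and Theorem~\ref{density} applies.
\end{proof}

For aspherical spaces we recover the space and the map. We need the following classical facts.
\begin{enumerate}
\item[(i)] Every finitely generated, torsion-free, virtually nilpotent group $\Pi$ is the fundamental group of an infra-nilmanifold $\Pi\backslash G$, see \cite{Dekimpe}.
\item[(ii)] For every endomorphism $\phi$ of such a group there is an affine map $(d,D)$ of $G$ with $\phi(\alpha)\circ(d,D)=(d,D)\circ\alpha$ for all $\alpha\in\Pi$ \cite[Theorem~1.1]{Lee}.
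\item[(iii)] A closed manifold which is homotopy equivalent to an infra-nilmanifold is homeomorphic to it. This is due to Farrell and Hsiang \cite{FHs} in dimensions other than $3$ and $4$. It follows from \cite[\S11.5]{FQ} in dimension $4$ and from the geometrization theorem in dimension $3$, see \cite{Luck}.
\end{enumerate}
We write $\spr(\bigwedge D_*)$ for the spectral radius of $D_*$ on the exterior algebra. It equals the product of the moduli of the eigenvalues of $D_*$ which lie outside the unit circle.

\begin{Thm}\label{aspherical}
Let $X$ be a compact connected aspherical polyhedron. Let $f:X\to X$ be $\pi_1$-hyperbolic and injective on $\pi_1(X)$, and assume that $R(f^n)<\infty$ for infinitely many $n$. Then there are an infra-nilmanifold $M$, a homotopy equivalence $u:X\to M$ and a map $g:M\to M$ such that $u\circ f\simeq g\circ u$. The map $g$ is induced by an affine map $(d,D)$, where $D_*$ is invertible and has no eigenvalue of modulus $1$. Moreover:
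\begin{enumerate}
\item If $X$ is a closed manifold, then $X$ is homeomorphic to $M$.
\item $N_f(z)=R_f(z)$ is a rational function with radius of convergence $1/\spr(\bigwedge D_*)$.
\item If $M$ is orientable, then for some constant $\epsilon\ne0$
$$
R_f\left(\frac1{\deg(g)\,z}\right)=\epsilon\,R_f(z)^{(-1)^{\dim M}}.
$$
\item The topological entropy satisfies $h(f)\ge\log\spr(\bigwedge D_*)$.
\end{enumerate}
\end{Thm}

\begin{proof}
The group $\Pi$ is virtually nilpotent by Theorem~\ref{main}. It is torsion-free, because $X$ is aspherical and finite-dimensional. Take $M=\Pi\backslash G$ as in (i) and $(d,D)$ as in (ii), and let $g$ be the induced map. Both $X$ and $M$ are aspherical, and $f$ and $g$ induce the same endomorphism. This gives $u$.

Choose a fully invariant subgroup $\Lambda\subset\Pi\cap G$ of finite index as in Section~\ref{sec:zeta}. By (ii), $\phi$ agrees on $\Lambda$ with $F=\tau_dD$. Inner automorphisms act trivially on the quotients of the lower central series of $\frakG$, so $D_*$ and $F_*$ have the same eigenvalues. These are nonzero because $\phi$ is injective. By Proposition~\ref{nil}, none of them has modulus $1$.

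Assertion (1) is (iii). The Nielsen and the Reidemeister numbers are invariants of the homotopy type, so $N(f^n)=N(g^n)$ and $R(f^n)=R(g^n)$. All $R(g^n)$ are finite by Theorem~\ref{main}, and $1$ is not an eigenvalue of $D_*$. For such a map on an infra-nilmanifold, (2) and (3) are \cite[Theorems~3.6, 5.5 and~3.9]{FL}. Finally, (4) follows from (2) and Ivanov's inequality $h(f)\ge\limsup_n\frac1n\log N(f^n)$, see \cite[Lemma~5.1]{FL}.
\end{proof}

In particular, the infra-nilmanifolds which carry Anosov diffeomorphisms can be recognized without mentioning a smooth structure, a foliation or nilpotency.

\begin{Cor}\label{Anosov}
For a closed connected manifold $X$ the following are equivalent:
\begin{enumerate}
\item $X$ is homeomorphic to an infra-nilmanifold which admits an Anosov diffeomorphism.
\item $X$ is aspherical, and $\pi_1(X)$ has a hyperbolic automorphism whose Reidemeister zeta function is defined.
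\end{enumerate}
\end{Cor}

\begin{proof}
Assume (2). We realize the automorphism $\phi$ by a map on $X$ and apply Theorem~\ref{aspherical}. Since $\phi$ and $D$ are automorphisms, $(d,D)$ normalizes $\Pi$, and so $g$ is a diffeomorphism. In a left-invariant frame the derivative of $(d,D)$ is $D_*$. Hence $g$ is Anosov.

Assume (1). By Manning's theorem \cite{Manning}, see also \cite[\S7]{Dekimpe}, an Anosov diffeomorphism of an infra-nilmanifold is topologically conjugate to an affine diffeomorphism whose linear part has no eigenvalue of modulus $1$. The induced automorphism of the fundamental group is hyperbolic by Proposition~\ref{nil}, and it is tame by Theorem~\ref{main}.
\end{proof}

\begin{Rmk}
It is a long-standing conjecture that every closed manifold with an Anosov diffeomorphism is homeomorphic to an infra-nilmanifold, see \cite{Franks}. Corollary~\ref{Anosov} does not prove it. We have not shown that an arbitrary Anosov diffeomorphism lives on an aspherical manifold, is $\pi_1$-hyperbolic, or has finite Reidemeister numbers. The corollary shows that these three homotopy properties together suffice.
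\end{Rmk}

\end{document}
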